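\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\type}{type}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
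\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The optimal constant in a Gorenstein criterion]{The optimal constant in the Gorenstein criterion of Ulrich and Hanes-Huneke, and a question of Jorgensen-Leuschke}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A criterion going back to Ulrich, in the form given by Hanes-Huneke and Lyle-Monta\~{n}o, says that a generically Gorenstein CM (Cohen-Macaulay) local ring $R$ of dimension $d$ is Gorenstein if it admits a nonzero maximal CM module $M$ with $e(M)\le 2\mu(M)$ and $\Ext_R^i(M,R)=0$ for $1\le i\le d+1$. Jorgensen-Leuschke asked whether $e(M)\le 2\mu(M)+1$ is enough when $M$ has positive rank. We show that it is, the only exception being $M\cong R$ with $e(R)=3$. In fact, the criterion holds whenever $e(M)<3\mu(M)$, and this bound is optimal for every value of $\mu(M)$. If $M$ has positive rank, then $R$ need not be generically Gorenstein. The result is proved for CM modules of any dimension, and with a semidualizing module in place of $R$. We also obtain a graded version with no generic hypothesis, and a sharp lower bound, in terms of the type of $R$, for the multiplicity of CM modules of finite G-dimension.
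\end{abstract}

\maketitle

\section{Introduction}

The multiplicity $e(M)$ of a CM (Cohen-Macaulay) module $M$ is at least its minimal number of generators $\mu(M)$, and modules for which these two numbers are close to each other detect the Gorenstein property of the ring. This was discovered by Ulrich \cite{Ul84}. He proved that a CM local ring $R$ of dimension $d$ is Gorenstein if it has an MCM (maximal CM) module $M$ of positive rank such that $e(M)<2\mu(M)$ and $\Ext_R^i(M,R)=0$ for $1\le i\le d$. For generically Gorenstein rings, and with the vanishing of Ext extended to $i=d+1$, Hanes-Huneke \cite{HH05} allowed $e(M)\le 2\mu(M)$, while Jorgensen-Leuschke \cite[Thm.~2.4]{JL07} removed the rank condition but kept the strict inequality. Lyle-Monta\~{n}o \cite[Sec.~6]{LM20} obtained both improvements at once. Related test properties are studied by Dey-Ghosh-Saha in \cite{DGS24b}. The constant in all of these criteria is $2$. In this article, we determine the best possible constant.

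\begin{setup}
Unless stated otherwise, $(R,\fm,k)$ is a CM local ring of dimension $d$, and modules are finitely generated. We write $\lambda(-)$ for length, $\mu_R^i(M)=\dim_k\Ext_R^i(k,M)$ for the Bass numbers of $M$, and $\type(M)=\mu_R^{\depth(M)}(M)$. The multiplicity $e(M)$ is taken with respect to $\fm$ and the dimension of $M$.
\end{setup}

Jorgensen and Leuschke state the hypothesis of Hanes-Huneke in the form $\lambda(\fm M/\bx M)\le\mu(M)$, where $\bx$ is a system of parameters. In \cite[Ex.~2.11]{JL07}, they show that $\mu(M)$ cannot be replaced here by $\mu(M)+2$. In the paragraph preceding that example, they leave open the following.

\begin{question}[Jorgensen-Leuschke]\label{ques:JL}
Let $R$ be generically Gorenstein, and $M$ be an MCM $R$-module of positive rank with $\Ext_R^i(M,R)=0$ for $1\le i\le d+1$. Suppose that $\lambda(\fm M/\bx M)\le\mu(M)+1$ for some system of parameters $\bx$. Must $R$ be Gorenstein?
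\end{question}

One has to exclude the case where $M\cong R$ and $R/(\bx)$ has length $3$. Our first result shows that there is no other exception, and that the criterion remains valid well beyond the range of Question~\ref{ques:JL}.

\begin{introtheorem}[See Corollaries~\ref{cor:Gor} and \ref{cor:JL}, and Example~\ref{exam:sharp}]\label{thm-A}
Let $M$ be a nonzero MCM $R$-module such that $\Ext_R^i(M,R)=0$ for $1\le i\le d+1$. Assume that $M$ has a rank, or that $R$ is generically Gorenstein.
\begin{enumerate}[\rm (1)]
\item If $e(M)<3\mu(M)$, then $R$ is Gorenstein.
\item If $M$ has a rank and $\lambda(\fm M/\bx M)\le\mu(M)+1$ for a system of parameters $\bx$, then either $R$ is Gorenstein, or $M\cong R$ and $\lambda(R/(\bx))=3$.
\end{enumerate}
Moreover, for all $d,n\ge 1$, there are a non-Gorenstein ring $R$ of dimension $d$ and a module $M$ of rank one satisfying the above assumptions, with $\mu(M)=n$ and $e(M)=3n$.
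\end{introtheorem}

Thus, for any integer $c\ge 0$, the condition $\lambda(\fm M/\bx M)\le\mu(M)+c$ suffices in the criterion exactly when $\mu(M)>c$. The example of Jorgensen-Leuschke is the case $\mu(M)=c=2$.

Theorem~\ref{thm-A} is deduced from the following inequalities, which hold for CM modules of arbitrary dimension.

\begin{introtheorem}[See Theorem~\ref{thm:main}]\label{thm-B}
Let $C$ be a semidualizing $R$-module of type $r\ge 2$. Let $M$ be a nonzero CM $R$-module of dimension $t$ such that $\Ext_R^i(M,C)=0$ for $d-t<i\le d+1$. Set $M^C:=\Ext_R^{d-t}(M,C)$.
\begin{enumerate}[\rm (1)]
\item One has $r\,\mu(M)\le e(M^C)\le r\,e(M)-\mu_R^{d+1}(C)\,\mu(M)$.
\item If $r=2$, then $e(M)\ge\frac52\mu(M)$.
\item If $e(M^C)=e(M)$, then $e(M)\ge\max\{3,r\}\,\mu(M)$.
\end{enumerate}
\end{introtheorem}

Counting lengths along a resolution is a standard technique in this subject. The left inequality in (1) is the one behind Ulrich's criterion. The inequality between the two outer terms of (1) is a known bound on consecutive Bass numbers; see \cite[1.4]{HSV04}, \cite[Lem.~2.1]{JL07}, and \cite[Lem.~5.1]{DGS24a} for a version without vanishing of Ext. Our improvement comes from keeping the middle term, and from proving that $\mu_R^{d+1}(C)\ge3$ whenever $r=2$ (Proposition~\ref{prop:type-two}).

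For $C=R$, this last inequality is a case of another question of Jorgensen-Leuschke \cite[Ques.~2.6]{JL07}, namely whether $\mu_R^{d+1}(R)>\mu_R^d(R)$ for every non-Gorenstein CM ring. Partial results in type two are in \cite[Sec.~6]{LM20}, and Kimura \cite[Thm.~7.1]{Ki26} recently answered that question for generically Gorenstein rings of any type. For such rings and $C=R$, his theorem can be used in place of Proposition~\ref{prop:type-two}. Our argument is different, as it takes place over an Artinian ring. We do not settle \cite[Ques.~2.6]{JL07} in general.

Over a graded ring, the generic hypotheses of Theorem~\ref{thm-A} can be exchanged for the vanishing of all higher Ext modules. For modules of finite G-dimension, the bound improves to one that is sharp in every type.

\begin{introtheorem}[See Corollary~\ref{cor:graded}, Theorem~\ref{thm:Gdim} and Example~\ref{exam:sharp}]\label{thm-C}
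Let $M$ be a nonzero CM $R$-module of dimension $t$.
\begin{enumerate}[\rm (1)]
\item Suppose that $R$ is a standard graded CM algebra over a field, $M$ is graded, and $\Ext_R^i(M,R)=0$ for all $i>d-t$. If $e(M)<3\mu(M)$, then $R$ is Gorenstein.
\item Suppose that $R$ has type $r\ge2$, $M$ has finite G-dimension, and $\Ext_R^{d-t}(M,R)$ has the same multiplicity as $M$. Then $e(M)\ge(r+1)\mu(M)$. Equality occurs for all values of $r$ and $\mu(M)$.
\end{enumerate}
\end{introtheorem}

The article is organized as follows. Section~\ref{sec:type-two} treats semidualizing modules of type two. In Section~\ref{sec:mult}, we prove Theorems~\ref{thm-B} and \ref{thm-C}.(2). The Gorenstein criteria, including the answer to Question~\ref{ques:JL}, are derived in Section~\ref{sec:char}. The examples in Section~\ref{sec:examples} show that the constant $3$ is optimal, and that none of the assumptions of Theorem~\ref{thm-A}.(1) can be dropped.

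\section{On Bass numbers of semidualizing modules of type two}\label{sec:type-two}

In this section, we show that the first two nonzero Bass numbers of a semidualizing module of type two are strictly increasing. We first recall the facts that we need.

\begin{definition}
An $R$-module $C$ is called semidualizing if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext_R^i(C,C)=0$ for all $i>0$.
\end{definition}

\begin{remark}\label{rmk:semidual}
Let $C$ be a semidualizing $R$-module, for instance $C=R$.
\begin{enumerate}[\rm (1)]
\item The module $C$ is faithful and MCM. It stays semidualizing under flat local base change, and modulo an $R$-regular sequence; see \cite{Ch01}.
\item The module $C$ is a canonical module if and only if $\type(C)=1$, by \cite[3.3.13]{BH98}.
\item Let $\by$ be a system of parameters of $R$, and set $A:=R/(\by)$. By \cite[3.1.16]{BH98}, for every $A$-module $L$ and every $i\ge0$, one has that
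\[
\Ext_R^{d+i}(L,C)\cong\Ext_A^i(L,C/\by C).
\]
In particular, $\mu_R^{d+i}(C)=\mu_A^i(C/\by C)$.
\end{enumerate}
\end{remark}

Over an Artinian local ring $A$, we denote by $E$ the injective hull of the residue field, and set $(-)^\vee:=\Hom_A(-,E)$. This duality preserves lengths and annihilators.

\begin{lemma}\label{lem:2x2}
Let $(A,\fn)$ be an Artinian local ring, and let $B$ be the cokernel of a matrix
\[
\begin{pmatrix}a_1&b_1\\ a_2&b_2\end{pmatrix}\colon A^{\oplus2}\longrightarrow A^{\oplus2}
\]
with entries in $\fn$ such that $a_1b_2=a_2b_1$. Set $\fa:=(a_1,a_2)$. For every nonzero $A$-module $W$, the following hold.
\begin{enumerate}[\rm (1)]
\item $\lambda(B\otimes_AW)\ge\lambda(W)+\lambda(0:_W\fa)-\lambda(W/\fa W)$.
\item $\lambda\big(B\otimes_A(W/\fa W)\big)>\lambda(W/\fa W)$.
\item $B\otimes_AW$ is not isomorphic to $W^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be the cokernel of the map $W\to W^{\oplus2}$ given by $w\mapsto(a_1w,a_2w)$. The kernel of this map is $(0:_W\fa)$, so $\lambda(N)=\lambda(W)+\lambda(0:_W\fa)$. The module $B\otimes_AW$ is the cokernel of the map $\varphi\colon W\to N$ sending $w$ to the class of $(b_1w,b_2w)$. Since $a_1b_2=a_2b_1$, one has that
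\[
a_j\,(b_1,b_2)=b_j\,(a_1,a_2)\quad\text{for } j=1,2.
\]
Hence $\varphi(\fa W)=0$. Thus the image of $\varphi$ has length at most $\lambda(W/\fa W)$, and (1) follows.

(2) Set $Y:=W/\fa W$, which is nonzero by Nakayama's lemma. As $\fa Y=0$, the module $B\otimes_AY$ is the cokernel of the map $Y\to Y^{\oplus2}$ given by $y\mapsto(b_1y,b_2y)$. This map kills $\Soc(Y)\neq0$. So its cokernel has length greater than $2\lambda(Y)-\lambda(Y)=\lambda(Y)$.

(3) Suppose that $B\otimes_AW\cong W^\vee$. Then $\lambda(B\otimes_AW)=\lambda(W)$, and (1) gives that $\lambda(0:_W\fa)\le\lambda(W/\fa W)$. On the other hand,
\[
(0:_W\fa)^\vee\cong W^\vee/\fa W^\vee\cong B\otimes_A(W/\fa W).
\]
So (2) gives that $\lambda(0:_W\fa)>\lambda(W/\fa W)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:type-two}
Let $C$ be a semidualizing $R$-module with $\type(C)=2$. Then $\mu_R^{d+1}(C)\ge3$.
\end{proposition}

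\begin{proof}
By Remark~\ref{rmk:semidual}.(1) and (3), we may assume that $R$ is Artinian. Set $B:=C^\vee$. The Betti numbers of $B$ are the Bass numbers of $C$. Suppose that $\mu_R^1(C)\le2$. Adding zero columns to a minimal presentation matrix if necessary, we can present $B$ by a $2\times2$ matrix with entries in $\fm$. Its determinant lies in $\ann(B)=\ann(C)=0$. So Lemma~\ref{lem:2x2} applies to $B$.

By adjunction, $(B\otimes_RC)^\vee\cong\Hom_R(C,C)\cong R$, and hence $B\otimes_RC\cong R^\vee$. For $W:=R\oplus C$, it follows that
\[
B\otimes_RW\cong C^\vee\oplus R^\vee\cong W^\vee.
\]
This contradicts Lemma~\ref{lem:2x2}.(3).
\end{proof}

\section{On multiplicities of CM modules with vanishing Ext}\label{sec:mult}

Here we prove our main inequalities. In this section, $C$ is a semidualizing $R$-module, $M$ is a nonzero CM $R$-module of dimension $t$, and
\[
M^C:=\Ext_R^{d-t}(M,C).
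\]
We consider the condition
\begin{equation}\label{eq:van}
\Ext_R^i(M,C)=0\quad\text{for all } d-t<i\le d+1.
\end{equation}
When $M$ is MCM and $C=R$, this is the vanishing assumed in Theorem~\ref{thm-A}. The first lemma reduces our problem to Artinian rings.

\begin{lemma}\label{lem:reduction}
Suppose that $k$ is infinite and \eqref{eq:van} holds. Then $M^C$ is CM of dimension $t$. Moreover, there exist a system of parameters $\bx$ of $M$ and a system of parameters $\by$ of $R$ such that $L:=M/\bx M$ is a module over $A:=R/(\by)$, and the following hold with $D:=C/\by C$.
\begin{enumerate}[\rm (1)]
\item $\mu(L)=\mu(M)$ and $\lambda(L)=e(M)$.
\item $\lambda(\Hom_A(L,D))=e(M^C)$ and $\Ext_A^1(L,D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is infinite, there are $\bx=x_1,\ldots,x_t$ in $\fm$ whose images generate a reduction of the maximal ideal of $R/\ann(M)$; see \cite[Sec.~4.6]{BH98}. For every CM module $N$ of dimension $t$ that is killed by $\ann(M)$, the sequence $\bx$ is $N$-regular and
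\begin{equation}\label{eq:e-length}
e(N)=\lambda(N/\bx N).
\end{equation}
Taking $N=M$ gives (1).

Set $g:=d-t$, $M_j:=M/(x_1,\ldots,x_j)M$ and $N_j:=\Ext_R^{g+j}(M_j,C)$ for $0\le j\le t$. We claim that
\begin{equation}\label{eq:van-j}
\Ext_R^i(M_j,C)=0\quad\text{for all } i\le d+1 \text{ with } i\neq g+j.
\end{equation}
For $i<g+j=\depth(C)-\dim(M_j)$, this is Ischebeck's lemma \cite[Thm.~17.1]{Mat86}. For $i>g+j$, we use induction on $j$, the case $j=0$ being \eqref{eq:van}. Let $j<t$, and assume \eqref{eq:van-j} for $j$. The sequence $0\to M_j\xrightarrow{x_{j+1}}M_j\to M_{j+1}\to0$ induces exact sequences
\[
\Ext_R^{i-1}(M_j,C)\longrightarrow\Ext_R^i(M_{j+1},C)\longrightarrow\Ext_R^i(M_j,C),
\]
whose outer terms vanish for $g+j+2\le i\le d+1$. This proves the claim.

In view of \eqref{eq:van-j}, the same long exact sequence contains
\[
0\longrightarrow N_j\xrightarrow{\,x_{j+1}\,}N_j\longrightarrow N_{j+1}\longrightarrow0\qquad(0\le j<t).
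\]
As $N_0=M^C$, it follows that $M^C/\bx M^C\cong N_t=\Ext_R^d(L,C)$.

Since $L$ has finite length, it is killed by some system of parameters $\by$ of $R$. Remark~\ref{rmk:semidual}.(3) and \eqref{eq:van-j} for $j=t$ yield that
\[
\Hom_A(L,D)\cong M^C/\bx M^C\quad\text{and}\quad\Ext_A^1(L,D)\cong\Ext_R^{d+1}(L,C)=0.
\]
The module $\Hom_A(L,D)$ is nonzero of finite length. So $\bx$ is both a regular sequence on $M^C$ and a system of parameters of it. Thus $M^C$ is CM of dimension $t$, and \eqref{eq:e-length} for $N=M^C$ completes the proof of (2).
\end{proof}

Next, we record the usual situations in which $M$ and $M^C$ have the same multiplicity.

\begin{lemma}\label{lem:same-mult}
Suppose that for each $\fp\in\Ass(M)$, either $C_\fp$ is a canonical module of $R_\fp$, or both $M_\fp$ and $C_\fp$ are free. Then $e(M^C)=e(M)$. In particular, this equality holds in each of the following cases.
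\begin{enumerate}[\rm (a)]
\item $R_\fp$ is Gorenstein for all $\fp\in\Ass(M)$.
\item $M$ has positive rank and $C=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M$ is CM, $\Ass(M)$ is the set of primes $\fp$ in the support of $M$ with $\dim(R/\fp)=t$. The support of $M^C$ is contained in that of $M$. By the associativity formula for multiplicities, it is enough to show that $(M^C)_\fp$ and $M_\fp$ have the same length for each $\fp\in\Ass(M)$. For such $\fp$, the ring $R_\fp$ has dimension $d-t$, and $M_\fp$ is nonzero of finite length. If $C_\fp$ is a canonical module, then $(M^C)_\fp$ is the Matlis dual of $M_\fp$ by local duality. If $M_\fp$ and $C_\fp$ are free, then $d=t$ and $C_\fp\cong R_\fp$, so that $(M^C)_\fp\cong M_\fp$. This proves the first assertion.

Case (b) is now clear. For (a), note that $C_\fp$ is semidualizing over $R_\fp$, and a semidualizing module over a Gorenstein local ring is a canonical module; see \cite{Ch01}.
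\end{proof}

We can now prove Theorem~\ref{thm-B}.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:van} holds, and $r:=\type(C)\ge2$.
\begin{enumerate}[\rm (1)]
\item One has $r\,\mu(M)\le e(M^C)\le r\,e(M)-\mu_R^{d+1}(C)\,\mu(M)$.
\item If $r=2$, then $e(M)\ge\frac52\mu(M)$.
\item If $e(M^C)=e(M)$, then $e(M)\ge\max\{3,r\}\,\mu(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $s:=\mu_R^{d+1}(C)$. Base change along $R\to R[X]_{\fm R[X]}$ preserves the hypotheses and all the numbers in the statement. So we may assume that $k$ is infinite. Let $A$, $L$ and $D$ be as in Lemma~\ref{lem:reduction}.

(1) For every $A$-module $Y$, the module $\Hom_A(L/\fm L,\Soc(Y))$ embeds in $\Hom_A(L,Y)$. Hence
\begin{equation}\label{eq:top-socle}
\lambda(\Hom_A(L,Y))\ge\mu(M)\,\lambda(\Soc(Y)).
\end{equation}
By Remark~\ref{rmk:semidual}.(3), a minimal injective resolution of $D$ over $A$ starts with $E^{\oplus r}\to E^{\oplus s}$. So there is an exact sequence $0\to D\to E^{\oplus r}\to K\to0$ with $\lambda(\Soc(D))=r$ and $\lambda(\Soc(K))=s$. Since $\Ext_A^1(L,D)=0$, the sequence
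\[
0\longrightarrow\Hom_A(L,D)\longrightarrow(L^\vee)^{\oplus r}\longrightarrow\Hom_A(L,K)\longrightarrow0
\]
is exact. By Lemma~\ref{lem:reduction}, its first two terms have lengths $e(M^C)$ and $r\,e(M)$. Applying \eqref{eq:top-socle} to $Y=D$ and to $Y=K$, one obtains that
\[
e(M^C)\ge r\,\mu(M)\quad\text{and}\quad r\,e(M)-e(M^C)\ge s\,\mu(M).
\]

(2) Let $r=2$. Then $s\ge3$ by Proposition~\ref{prop:type-two}. So (1) gives that
\begin{equation}\label{eq:type-two}
2\mu(M)\le e(M^C)\le2e(M)-3\mu(M),
\end{equation}
and hence $2e(M)\ge5\mu(M)$.

(3) Let $e(M^C)=e(M)$. If $r\ge3$, then the assertion is the left inequality of (1). If $r=2$, then it follows from the right inequality of \eqref{eq:type-two}.
\end{proof}

We end this section with the bound for modules of finite G-dimension, for which our reference is \cite{Ch00}. Over rings with $\fm^3=0$, the number $(r+1)\mu(M)$ appears as the length of totally reflexive modules in the work of Yoshino \cite{Yo03}.

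\begin{theorem}\label{thm:Gdim}
Suppose that $r:=\type(R)\ge2$, and $M$ has finite G-dimension. Then
\[
r\,e(M^R)-e(M)\ge(r^2-1)\,\mu(M).
\]
In particular, if $e(M^R)=e(M)$, then $e(M)\ge(r+1)\,\mu(M)$.
\end{theorem}

\begin{proof}
As before, we may assume that $k$ is infinite. By the Auslander-Bridger formula, $M$ has G-dimension $d-t$. So \eqref{eq:van} holds for $C=R$. Let $A$ and $L$ be as in Lemma~\ref{lem:reduction}, and set $(-)^*:=\Hom_A(-,A)$. Being a quotient of $M$ by an $M$-regular sequence, $L$ has finite G-dimension over $R$, and hence also over $A$ by \cite[Thm.~2.2.8]{Ch00}. Since $A$ is Artinian, $L$ is totally reflexive over $A$. In particular, $L\cong L^{**}$.

Set $N:=L\otimes_AE$. Since $A\cong E^\vee$, one has that $L^*\cong N^\vee$. Therefore $\lambda(N)=e(M^R)$, and
\[
L\cong L^{**}\cong\Hom_A(N^\vee,E^\vee)\cong\Hom_A(E,N).
\]
As $\mu(E)=r$, it follows that $L$ embeds in $N^{\oplus r}$, and hence $\fm L$ embeds in $(\fm N)^{\oplus r}$. Note that $\mu(N)=r\,\mu(M)$. Comparing lengths, we get that
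\[
e(M)-\mu(M)=\lambda(\fm L)\le r\,\lambda(\fm N)=r\big(e(M^R)-r\,\mu(M)\big).
\]
This is the first assertion. The second one follows on dividing by $r-1$.
\end{proof}

\section{Some applications to characterizations of Gorenstein rings}\label{sec:char}

In this section, we turn Theorem~\ref{thm:main} into criteria for a ring to be Gorenstein, and for a semidualizing module to be canonical. The first one contains Theorem~\ref{thm-A}.(1).

\begin{corollary}\label{cor:Gor}
Let $M$ be a nonzero CM $R$-module of dimension $t$ with $e(M)<3\mu(M)$. Assume that $M$ has positive rank, or that $R_\fp$ is Gorenstein for all $\fp\in\Ass(M)$. Then the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $R$ is Gorenstein.
\item $M$ has finite G-dimension.
\item $\Ext_R^i(M,R)=0$ for all $d-t<i\le d+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold for every CM module of dimension $t$; see \cite{Ch00}. Assume (c). By Lemma~\ref{lem:same-mult}, $e(M^R)=e(M)$. If $\type(R)\ge2$, then Theorem~\ref{thm:main}.(3) for $C=R$ gives that $e(M)\ge3\mu(M)$, contrary to the hypothesis. So $\type(R)=1$, i.e., $R$ is Gorenstein.
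\end{proof}

The next result answers Question~\ref{ques:JL}, without assuming that $R$ is generically Gorenstein.

\begin{corollary}\label{cor:JL}
Let $M$ be an MCM $R$-module of positive rank such that $\Ext_R^i(M,R)=0$ for $1\le i\le d+1$. Let $\bx$ be a system of parameters of $R$.
\begin{enumerate}[\rm (1)]
\item If $\lambda(\fm M/\bx M)<2\mu(M)$, then $R$ is Gorenstein.
\item If $\lambda(\fm M/\bx M)\le\mu(M)+1$, then either $R$ is Gorenstein, or $M\cong R$ and $e(R)=\lambda(R/(\bx))=3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $R$ is not Gorenstein. By Corollary~\ref{cor:Gor},
\begin{equation}\label{eq:JL}
3\mu(M)\le e(M)\le\lambda(M/\bx M)=\mu(M)+\lambda(\fm M/\bx M).
\end{equation}
This proves (1). Under the hypothesis of (2), the right side of \eqref{eq:JL} is at most $2\mu(M)+1$. So $\mu(M)=1$ and $e(M)=\lambda(M/\bx M)=3$. Write $M\cong R/I$. Since $M$ has positive rank, $I_\fp=0$ for all $\fp\in\Ass(R)$. Hence $I=0$.
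\end{proof}

The same modules single out the canonical module among the semidualizing ones.

\begin{corollary}\label{cor:semidual}
Let $M$ be a nonzero CM $R$-module of dimension $t$ such that $e(M)<3\mu(M)$, and $R_\fp$ is Gorenstein for all $\fp\in\Ass(M)$. A semidualizing $R$-module $C$ is a canonical module if and only if $\Ext_R^i(M,C)=0$ for all $d-t<i\le d+1$.
\end{corollary}

\begin{proof}
A canonical module has this vanishing property by \cite[3.3.10]{BH98}. Conversely, if the vanishing holds, then Lemma~\ref{lem:same-mult}.(a) and Theorem~\ref{thm:main}.(3) force $\type(C)=1$. Now use Remark~\ref{rmk:semidual}.(2).
\end{proof}

Finally, we consider graded rings. Their local invariants are those of the localization at the homogeneous maximal ideal, and $H_N(z)$ denotes the Hilbert series of a graded module $N$. The following result applies in particular to Artinian algebras, over which every module having a rank is free.

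\begin{corollary}\label{cor:graded}
Let $R$ be a standard graded CM algebra of dimension $d$ over a field. Let $M$ be a nonzero graded CM $R$-module of dimension $t$ such that $\Ext_R^i(M,R)=0$ for all $i>d-t$. If $R$ is not Gorenstein, then
\[
e(M)\ge\max\{3,\type(R)\}\,\mu(M).
\]
\end{corollary}

\begin{proof}
Since $\Ext_R^i(M,R)=0$ for $i\gg0$, a theorem of Avramov-Buchweitz-Sally \cite[Thm.~1]{ABS97} gives an equality of rational functions
\[
\sum_i(-1)^iH_{\Ext_R^i(M,R)}(z)=\frac{H_M(z^{-1})\,H_R(z)}{H_R(z^{-1})}.
\]
The left side is $(-1)^{d-t}H_{M^R}(z)$. As $z\to1$, the quotient $H_R(z)/H_R(z^{-1})$ tends to $(-1)^d$, and $(1-z)^tH_M(z^{-1})$ tends to $(-1)^te(M)$. So $(1-z)^tH_{M^R}(z)$ tends to $e(M)$, i.e., $e(M^R)=e(M)$. It remains to localize and apply Theorem~\ref{thm:main}.(3) with $C=R$.
\end{proof}

\section{On sharpness of the bounds and necessity of the hypotheses}\label{sec:examples}

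Our first example shows that the bound $e(M)\ge(r+1)\mu(M)$ of Theorem~\ref{thm:Gdim} is attained for all values of $r$ and $\mu(M)$. For $r=2$, it proves the last assertion of Theorem~\ref{thm-A}. As in \cite[Ex.~2.11]{JL07}, the ring is obtained by tensoring a ring of minimal multiplicity with a hypersurface.

\begin{example}\label{exam:sharp}
Let $k$ be a field, $r\ge2$ and $n\ge1$. Consider the subrings
\[
R:=k[[u^{r+1},\ldots,u^{2r+1},v^n,v^{n+1}]]\ \subseteq\ M:=k[[u^{r+1},\ldots,u^{2r+1},v]]
\]
of $k[[u,v]]$, and the Gorenstein ring $T:=k[[v^n,v^{n+1}]]$. The ring $R$ is free over $T[[u^{r+1}]]$ with basis $1,u^{r+2},\ldots,u^{2r+1}$. So $R$ is a CM domain of dimension $2$, it is flat over $T$, and $M\cong R\otimes_Tk[[v]]$. The ideal $(u^{r+1},v^n)$ is a reduction of $\fm$, and
\[
R/(u^{r+1},v^n)\cong k[U_1,\ldots,U_r]/(U_1,\ldots,U_r)^2\otimes_kk[V]/(V^n).
\]
Hence $\type(R)=r$ and $e(R)=(r+1)n$.

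The $T$-module $k[[v]]$ is MCM, hence totally reflexive, and it is minimally generated by $1,v,\ldots,v^{n-1}$. By flatness, $M$ is a totally reflexive $R$-module with $\mu(M)=n$. In particular, $M$ is MCM, and $\Ext_R^i(M,R)=0$ for all $i>0$. Since $M$ and $R$ agree after inverting $v^n$, the module $M$ has rank one. Therefore
\[
e(M)=e(R)=(r+1)\,\mu(M).
\]

Adjoining power series variables gives such examples in every dimension $d\ge2$. For $d=1$, factor out $f:=u^{r+1}-v^n$ from $R$ and $M$. This preserves total reflexivity, the type of the ring and the number of generators. As $(f,v^n)=(u^{r+1},v^n)$, it also preserves the multiplicities, and $v^n$ lies in no minimal prime of $R/(f)$. So $M/fM$ again has rank one.
\end{example}

In the remaining examples, we use the following observation. Let $w\in R^{\oplus n}$, let $I$ be its annihilator, and let $J$ be the ideal generated by its entries. Dualizing the exact sequence $0\to R/I\to R^{\oplus n}\to R^{\oplus n}/Rw\to0$ gives that
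\begin{equation}\label{eq:one-relation}
\Ext_R^1(R^{\oplus n}/Rw,R)\cong(0:_RI)/J,\qquad\Ext_R^2(R^{\oplus n}/Rw,R)\cong\Ext_R^1(R/I,R).
\end{equation}

The next example shows that in Theorem~\ref{thm-A}, one can neither omit the vanishing of $\Ext_R^{d+1}(M,R)$, nor the CM condition on $M$, even when $e(M)=2\mu(M)$.

\begin{example}\label{exam:lines}
Let $R:=k[[x,y,z]]/(xy,xz,yz)$. This is a reduced ring with $d=1$, $e(R)=3$ and $\type(R)=2$. One has that $(0:_Rx)=(y,z)$ and $(0:_R(y,z))=(x)$.

(1) By \eqref{eq:one-relation} with $w=x$, we get that $\Ext_R^1(R/(x),R)=0$. By symmetry, the MCM module $M:=R/(x)\oplus R/(y)\oplus R/(z)$ satisfies $\Ext_R^1(M,R)=0$. It has rank $2$, and $e(M)=6=2\mu(M)$.

(2) Let $N_x:=R^{\oplus2}/Rw$, where $w$ is the vector with entries $y$ and $z$. By \eqref{eq:one-relation} and (1), $\Ext_R^i(N_x,R)=0$ for $i=1,2$. Define $N_y$ and $N_z$ symmetrically, and set $N:=N_x\oplus N_y\oplus N_z$. Then $\Ext_R^i(N,R)=0$ for $1\le i\le d+1$, the module $N$ has rank $4$, and $e(N)=12=2\mu(N)$. By Corollary~\ref{cor:Gor}, it is not CM.
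\end{example}

Lastly, without any generic hypothesis, the condition $e(M)\le2\mu(M)+1$ does not suffice even for nonfree modules, and the bound in Theorem~\ref{thm:main}.(2) is attained.

\begin{example}\label{exam:artinian}
Let $R:=k[x,y]/(x,y)^2$, which has dimension $0$ and type $2$. Set $M:=R^{\oplus2}/Rw$, where $w$ is the vector with entries $x$ and $y$. Here $I=J=(0:_RI)=\fm$. So $\Ext_R^1(M,R)=0$ by \eqref{eq:one-relation}. One has that $\mu(M)=2$ and
\[
e(M)=\lambda(M)=5=2\mu(M)+1=\tfrac52\,\mu(M).
\]
\end{example}

\begin{remark}
For a fixed type $r\ge3$, Theorem~\ref{thm:main}.(3) and Example~\ref{exam:sharp} show that the best lower bound for $e(M)/\mu(M)$ in Theorem~\ref{thm:main}.(3) lies between $r$ and $r+1$. We do not know its exact value.
\end{remark}

\end{document}
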